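\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Equidistribution of $\beta$-expansions and a Local Limit Theorem for Slices through Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that whenever the Bernoulli convolution $\nu_\beta$ is absolutely continuous, the remainders of the $\beta$-expansions of almost every point equidistribute, and we find their number asymptotically. This confirms one conjecture of Kempton and one direction of another. For every $\beta$, we show that equidistribution in $\nu_\beta$-measure is equivalent to $\dim\nu_\beta=1$. We also show that a theorem of Lindenstrauss, Peres and Schlag, known for almost every $\beta$, holds in mean for every transcendental $\beta$. In the fractal setting we answer a question of Kempton in the negative: the slices of the Menger sponge in a given direction can all equidistribute although the projected measure is singular.
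\end{abstract}

\section{Introduction}
Fix $\beta\in(1,2)$ and put $I_\beta=[0,\frac1{\beta-1}]$. Every $x\in I_\beta$ can be written as $\sum_{i\ge1}a_i\beta^{-i}$ with $a_i\in\{0,1\}$, usually in many ways. A word $a_1\cdots a_n$ which begins such a $\beta$-expansion leaves the remainder
\[
\beta^n\Big(x-\sum_{i=1}^na_i\beta^{-i}\Big)\in I_\beta .
\]
We write $\cO^n(x)$ for the multiset of these remainders and $\cN_n(x)$ for their number. This article determines how $\cO^n(x)$ is governed by the Bernoulli convolution $\nu_\beta$, the law of $\sum a_i\beta^{-i}$ when the digits are fair coin tosses.

Kempton made two conjectures about this. The first \cite[Conjecture 1]{Counting} says that $(\beta-1)(\beta/2)^n\cN_n(x)$ converges almost everywhere, to the density of $\nu_\beta$ if there is one and to zero otherwise. The second \cite{Slices} says that $\cO^n(x)$ equidistributes for almost every $x$ if and only if $\nu_\beta$ is absolutely continuous. He obtained the convergence and the equidistribution for almost every $\beta\in(1,\sqrt2)$, by an argument which needs both a continuous density and the main theorem of \cite{LPS}. For general absolutely continuous $\nu_\beta$ he identified the upper limit up to a constant factor \cite{Counting}. A footnote in \cite{Slices} reports progress announced by Bandt, and Batsis and Kempton \cite{BK} studied quantitative equidistribution as a route to absolute continuity.

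We begin with a local limit theorem which has no exceptional parameters. For every $\beta\in(1,2)$, Lebesgue almost every $x$ and every interval $J\subset I_\beta$, we show that
\[
\lim_{n\to\infty}\left(\frac\beta2\right)^n|\cO^n(x)\cap J|=h_\beta(x)\lambda(J),
\]
where $\lambda$ is Lebesgue measure and $h_\beta$ is the density of $\nu_\beta$, taken to be zero if $\nu_\beta$ is singular (Theorem \ref{LLT} and Corollary \ref{Conj}). This proves the first conjecture in full. It also proves that absolute continuity implies equidistribution.

We then ask what equidistribution detects. Theorem \ref{DimThm} says that $\cO^n(x)$ equidistributes in $\nu_\beta$-measure if and only if $\dim\nu_\beta=1$, and that when $\dim\nu_\beta<1$ equidistribution fails at Lebesgue almost every point. So the second conjecture is true for every $\beta$, except possibly those for which $\nu_\beta$ is singular and has dimension one. We do not know whether such $\beta$ exist, and we do not settle the conjecture for them.

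Lindenstrauss, Peres and Schlag \cite{LPS} proved, for almost every $\beta$, that distant digits are asymptotically independent of the sum $\sum a_i\beta^{-i}$. In Theorem \ref{KThm} we prove this, with convergence in mean, whenever the Garsia entropy exceeds $\log\beta$, and we show that it fails whenever the Garsia entropy is less than $\log\beta$. In particular it holds for every transcendental and every rational $\beta\in(1,2)$.

The same questions arise for slices through self similar sets, where $\cO^n(x)$ records the position of a plane relative to the pieces of level $n$ that it meets. Question 3 of \cite{Slices} asks whether equidistribution characterises absolute continuity in this setting. It does not. We show in Theorem \ref{GenericThm} that equidistribution at \emph{every} interior point passes from parameters with continuous positive density to a $G_\delta$ set, and this leads to the following example.

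\begin{example}\label{Menger}
Let $E\subset[0,1]^3$ be the Menger sponge.
\begin{enumerate}
\item[(i)] For almost every plane meeting $E$, the number of level $n$ cubes of $E$ that it meets is asymptotic to a positive multiple of $(20/3)^n$.
\item[(ii)] There is a non-empty open set of directions, a residual subset of which has the following property. The projection of the natural measure on $E$ is singular, and yet $\cO^n(x)$ equidistributes for every perpendicular plane through the interior of $[0,1]^3$.
\end{enumerate}
\end{example}

The main tool is a rigidity statement, Proposition \ref{Rigid}, for backward orbits of a transfer operator. As in Wiener's Tauberian theorem, we undo a convolution with $\nu_\beta$. The Fourier transform of $\nu_\beta$ has real zeros, so Wiener's theorem does not apply, and we use self similarity to rule out the frequencies which these zeros hide. We end with some open questions.

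\section{Preliminaries}
To treat expansions and slices together we allow any $\beta>1$ and any list of real digits $D=(d_1,\dots,d_l)$, not all equal. The \emph{Bernoulli case} is $\beta\in(1,2)$, $D=(0,1)$. Let $a_1,a_2,\dots$ be chosen independently and uniformly from the list, and put
\[
X=\sum_{i\ge1}a_i\beta^{-i},\qquad X_n=\sum_{i=1}^na_i\beta^{-i},\qquad Y_n=\beta^n(X-X_n).
\]
Let $\nu$ be the law of $X$, let $F$ be its distribution function, and let $I$ be the convex hull of its support. The variable $Y_n$ has law $\nu$ and is independent of $a_1,\dots,a_n$.

Put $T_d(x)=\beta x-d$ and $T_{a_1\cdots a_n}=T_{a_n}\circ\cdots\circ T_{a_1}$. Note that $T_d(x)\in I$ implies $x\in I$. The multiset $\cO^n(x)$ consists of those points $T_{a_1\cdots a_n}(x)$ which lie in $I$, and $\mu_{n,x}$ is the uniform probability measure on it. We say that $\cO^n(x)$ \emph{equidistributes} if $\mu_{n,x}$ converges weakly to normalised Lebesgue measure on $I$.

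Following \cite{Counting} we use the operator
\[
Pf(x)=\frac\beta l\sum_{i=1}^lf(T_{d_i}x),\qquad\text{so that}\qquad P^nf(x)=\beta^n\,\E f(\beta^n(x-X_n)).
\]
It preserves integrals and has norm one on $L^1(\R)$. If $U$ has density $f$ and is independent of the digits, then $X_n+\beta^{-n}U$ has density $P^nf$. We define measures on the whole line by
\[
M_{n,x}=\left(\frac\beta l\right)^n\sum_{a_1\cdots a_n}\delta_{T_{a_1\cdots a_n}(x)},\qquad\text{so that}\qquad M_{n,x}(f)=P^nf(x).
\]
Thus $\mu_{n,x}$ is the normalised restriction of $M_{n,x}$ to $I$. We have the two identities
\begin{align}
M_{n+k,x}(f)&=M_{n,x}(P^kf),\label{semigroup}\\
P^n(\nu*\psi)(x)&=\beta^n\int\psi(\beta^n(x-z))\,d\nu(z),\label{zoom}
\end{align}
the second because $X=X_n+\beta^{-n}Y_n$.

We write $H$ for Shannon entropy, $\cI$ for mutual information and $\|t\|$ for the distance from $t$ to $\mathbb Z$. The limit $\lim_n H(X_n)/n$ is the \emph{Garsia entropy}, denoted by $H_\beta$ in the Bernoulli case. It equals $\log2$ when $\beta$ is not a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. We use the following known results.

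\begin{enumerate}
\item[(F1)] The measure $\nu$ is either singular or equivalent to Lebesgue measure on its support \cite{MS}, \cite[Proposition 3.1]{PSS}.
\item[(F2)] The measure $\nu$ is exact dimensional, so $H(\lfloor\beta^nX\rfloor)=n\dim\nu\log\beta+o(n)$. In the Bernoulli case $H(a_1\mid X)=\log2-\dim\nu_\beta\log\beta$ \cite[Theorem 2.8]{FH}. By the chain rule this gives
\begin{equation}\label{fibre}
H(a_1,\dots,a_n\mid X)=n(\log2-\dim\nu_\beta\log\beta).
\end{equation}
\item[(F3)] For any finite digit set and any probability weights, $\dim\nu$ is the minimum of $1$ and the Garsia entropy divided by $\log\beta$. In the Bernoulli case this is due to Hochman \cite{Hochman} and Varj\'u \cite{Varju}. The general case was proved in the recent preprints \cite{OAI} and \cite[Theorem 1.1]{KK}, and we need it only for Lemma \ref{KLemma}.
\item[(F4)] If $\beta\in(1,2)$ is a Pisot number then $\nu_\beta$ is singular \cite{Erdos}, and indeed $H_\beta<\log\beta$ \cite{Garsia}. If $\sum_i\|\xi\beta^i\|^2<\infty$ for some $\xi\ne0$, then $\beta$ is a Pisot number (Pisot's theorem, see \cite{Salem}).
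\end{enumerate}

Write $e(t)=e^{2\pi it}$, $\hat f(\xi)=\int f(y)e(-\xi y)\,dy$ and $\Phi(\xi)=\E\,e(-\xi a_1)$.

\begin{defn}
The pair $(\beta,D)$ is \emph{non-arithmetic} if $\prod_{i\ge0}|\Phi(\beta^i\xi)|=0$ for every $\xi\neq0$.
\end{defn}

In the Bernoulli case $|\Phi(\xi)|=|\cos\pi\xi|$, so a non-zero product forces $\sum\|\xi\beta^i\|^2<\infty$. By (F3) and (F4), the Bernoulli case is therefore non-arithmetic whenever $\dim\nu_\beta=1$, and in particular whenever $\nu_\beta$ is absolutely continuous. Some such condition is needed in general: for $\beta=2$ and $D=(0,1)$ the measure $\nu$ is Lebesgue measure on $[0,1]$, but $\cO^n(x)$ is typically a single point.

Throughout, $\gamma$ is the standard Gaussian density and $\tau_tf=f(\cdot-t)$.

\section{A Rigidity Property}
Identity \eqref{zoom} says that after smoothing by $\nu$, the measure $M_{n,x}$ becomes a magnified copy of $\nu$ near $x$. The next proposition lets us remove the smoothing in the limit.

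\begin{prop}\label{Rigid}
Let $(\beta,D)$ be non-arithmetic and let $c\ge0$. Suppose that $\mu_0,\mu_1,\dots$ are locally finite positive measures on $\R$ such that
\begin{equation}\label{hyp}
\mu_k(f)=\mu_{k+1}(Pf)\qquad\text{and}\qquad\mu_k(\nu*f)=c\int f\,d\lambda
\end{equation}
for all $k\geq 0$ and $f\in C_c(\R)$. Then $\mu_0=c\lambda$.
\end{prop}

\begin{proof}
Choose $\psi\ge0$ in $C_c(\R)$ equal to $1$ on $[0,1]-I$. Then $\nu*\psi=1$ on $[0,1]$. Applying \eqref{hyp} to translates of $\psi$ gives a constant $C$ with
\begin{equation}\label{bounded}
\mu_k[t,t+1]\le C\qquad\text{for all $k$ and $t$}.
\end{equation}
By dominated convergence, \eqref{hyp} extends to all Schwartz functions.

Let $\mathcal Z$ be the set of real zeros of $\hat\nu$. Since $\hat\nu$ is entire and $\hat\nu(0)=1$, this set is locally finite and does not contain $0$. If $\hat f\in C_c^\infty(\R\setminus\mathcal Z)$, then $f=\nu*\psi$ for the Schwartz function $\psi$ with $\hat\psi=\hat f/\hat\nu$. Hence
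\begin{equation}\label{offzeros}
\mu_0(f)=c\int f\,d\lambda .
\end{equation}

Now fix $\xi\in\mathcal Z$, and let $\hat f\in C_c^\infty(\R)$ have support containing no point of $\mathcal Z\cup\{0\}$ other than $\xi$. We claim that $\mu_0(f)=0$. The function $u(t)=\mu_0(\tau_tf)$ is bounded and continuous, and $\int u\chi\,d\lambda=\mu_0(f*\chi)$ for Schwartz $\chi$. By \eqref{offzeros} this vanishes when $\hat\chi\in C_c^\infty(\R\setminus\{\xi\})$. So the Fourier transform of $u$ is supported at one point, and $u(t)$ is a polynomial times $e(-\xi t)$. As $u$ is bounded, $u(t)=\mu_0(f)e(-\xi t)$. Taking $\chi_R(t)=R^{-1}\gamma(t/R)e(\xi t)$, for which $\hat\chi_R(\xi)=1$, we get
\[
\mu_0(f)=\mu_0(f*\chi_R)=\mu_k\big(P^k(f*\chi_R)\big)
\]
for all $k\geq 0$ and $R\geq 1$.

Let $\kappa$ be the convolution of $f$ with the law of $\beta^kX_k$. It is a Schwartz function, and
\[
P^k(f*\chi_R)(y)=\beta^k(\kappa*\chi_R)(\beta^ky),\qquad \hat\kappa(\xi)=\hat f(\xi)\prod_{i=0}^{k-1}\Phi(\beta^i\xi).
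\]
The mean value theorem, applied to $\gamma((y-s)/R)-\gamma(y/R)$, gives
\[
\kappa*\chi_R(y)=\hat\kappa(\xi)\chi_R(y)+O_{\kappa}\big(R^{-2}(1+|y|/R)^{-2}\big).
\]
By \eqref{bounded}, the error term contributes $O_\kappa(1/R)$ to $\mu_0(f)$. Also by \eqref{bounded}, $\int\beta^k|\chi_R(\beta^ky)|\,d\mu_k(y)\le C'$ whenever $R\ge\beta^k$, with $C'$ independent of $k$ and $R$. Letting $R\to\infty$ we obtain
\[
|\mu_0(f)|\le C'|\hat f(\xi)|\prod_{i=0}^{k-1}|\Phi(\beta^i\xi)|.
\]
The right hand side tends to zero as $k\to\infty$, which proves the claim.

A partition of unity now shows that \eqref{offzeros} holds whenever $\hat f\in C_c^\infty(\R)$. Such $f$ are dense in the Schwartz space, so $\mu_0=c\lambda$.
\end{proof}

\section{Counting $\beta$-expansions}
We can now say exactly at which points a local limit theorem holds. Convergence of measures on $\R$ means convergence against functions in $C_c(\R)$.

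\begin{theorem}\label{LLT}
Let $(\beta,D)$ be non-arithmetic, let $x\in\R$ and let $0\le c<\infty$. Then $M_{n,x}\to c\lambda$ if and only if $F$ is differentiable at $x$ with $F'(x)=c$. For $c=0$ this holds for all $(\beta,D)$.

If $(\beta,D)$ is non-arithmetic and $\nu$ has a density $h$ which is continuous on $\R$, then $P^nf\to h\int f\,d\lambda$ uniformly on compact sets for each $f\in C_c(\R)$.
\end{theorem}

\begin{proof}
We have $F'(x)=c$ if and only if the monotone functions $t\mapsto\beta^n(F(x+\beta^{-n}t)-F(x))$ converge locally uniformly to $ct$. By \eqref{zoom} this is equivalent to
\begin{equation}\label{smoothed}
M_{n,x}(\nu*\psi)\to c\int\psi\,d\lambda\qquad\text{for all }\psi\in C_c(\R).
\end{equation}
Clearly $M_{n,x}\to c\lambda$ implies \eqref{smoothed}.

Conversely, assume \eqref{smoothed}. For each compact $K$ there is a $\psi\ge0$ with $\nu*\psi\ge1$ on $K$. So $M_{n,x}(K)$ is bounded in $n$, and it tends to zero if $c=0$. By a diagonal argument, every sequence of integers tending to infinity has a subsequence $(n_j)$ such that $M_{n_j-k,x}$ converges to some $\mu_k$ for every $k\ge0$. By \eqref{semigroup} and \eqref{smoothed} these limits satisfy \eqref{hyp}. Hence $\mu_0=c\lambda$ by Proposition \ref{Rigid}, and so $M_{n,x}\to c\lambda$.

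Finally, suppose that $h$ is continuous and $x_n\to x$. Then \eqref{zoom} gives $M_{n-k,x_n}(\nu*\psi)\to h(x)\int\psi\,d\lambda$ for each $k$. The same argument yields $P^nf(x_n)\to h(x)\int f\,d\lambda$, which is the required uniform convergence.
\end{proof}

\begin{cor}\label{Conj}
Let $\beta\in(1,2)$. For Lebesgue almost every $x\in I_\beta$ and every interval $J\subset I_\beta$,
\[
\left(\frac\beta2\right)^n|\cO^n(x)\cap J|\to h_\beta(x)\lambda(J).
\]
In particular $(\beta-1)(\beta/2)^n\cN_n(x)\to h_\beta(x)$. If $\nu_\beta$ is absolutely continuous then $\cO^n(x)$ equidistributes for almost every $x$.
\end{cor}

\begin{proof}
We have $F'=h_\beta$ almost everywhere. If $\nu_\beta$ is singular we use the case $c=0$ of Theorem \ref{LLT}. Otherwise the pair is non-arithmetic, and $h_\beta>0$ almost everywhere on $I_\beta$ by (F1). In both cases the limit measure gives no mass to the endpoints of $J$.
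\end{proof}

\section{Equidistribution and Dimension}
This section concerns the Bernoulli case, with no assumption of absolute continuity.

\begin{theorem}\label{DimThm}
For $\beta\in(1,2)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\dim\nu_\beta=1$.
\item[(b)] $\|P^nf\|_1\to0$ for every $f\in L^1(\R)$ of integral zero.
\item[(c)] For each $f\in C(I_\beta)$, the function $x\mapsto\mu_{n,x}(f)$ converges in $\nu_\beta$-measure to the mean value of $f$.
\end{enumerate}
If they fail, then for Lebesgue almost every $x\in I_\beta$ we have $\limsup_n\cN_n(x)^{1/n}<2/\beta$, and $\cO^n(x)$ does not equidistribute.
\end{theorem}

The strict inequality was proved for Pisot numbers by Feng and Sidorov \cite{FS}. It now applies also to the quartic Salem numbers in $(1,2)$, for which $\dim\nu_\beta<1$ by \cite{CFMZ}. We prove the theorem in four lemmas. Let
\[
\cK=\{f\in L^1(\R):\|P^nf\|_1\to0\}.
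\]
This is a closed subspace. It is invariant under translations, since $P^n\tau_t=\tau_{\beta^{-n}t}P^n$. Our first lemma is modelled on the entropy criterion for triviality of the boundary of a random walk \cite{KV}.

\begin{lemma}
Condition (a) implies condition (b).
\end{lemma}

\begin{proof}
Let $Z,Z'$ be independent standard Gaussians, independent of the digits, and let $s=\sqrt{\beta^2-1}$. Let $v_n$ be the differential entropy of $X+\beta^{-n}Z$. It differs from $H(\lfloor\beta^nX\rfloor)-n\log\beta$ by a bounded amount, so $v_n=o(n)$ by (a) and (F2). Since $Z+sZ'$ has the law of $\beta Z$,
\[
J_n:=\cI\big(Z';X+\beta^{-n}(Z+sZ')\big)=v_{n-1}-v_n .
\]
We have $X+\beta^{-n-1}U=\beta^{-1}(a_1+Y_1+\beta^{-n}U)$ for any $U$, so $J_{n+1}\le J_n$ by the data processing inequality. The averages of $J_n$ tend to zero, and therefore $J_n\to0$.

Put $g=\nu*\gamma$ and let $\bar g$ be the density of $X+\beta Z$. The variable $X+\beta^{-n}(Z+sZ')$ has density $P^n\bar g$, and given $sZ'=t$ it has density $P^n\tau_tg$. Pinsker's inequality gives
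\[
\E\|P^n(\tau_{sZ'}g-\bar g)\|_1\le\sqrt{2J_n}\to0 .
\]
These norms are non-increasing in $n$, so $\tau_tg-\bar g\in\cK$ for almost every $t$. Since $\cK$ is closed this holds for every $t$, and so $\tau_tg-g\in\cK$ for every $t$.

Now let $f\in L^1$ have integral zero, and let $P^*$ be the adjoint of $P$ on $L^\infty$. Choose a subsequence along which $(P^*)^{n-k}\operatorname{sign}(P^nf)$ converges weak$^*$ to some $G_k$ for every $k\geq0$. Then
\[
|G_k|\le1,\qquad G_k=P^*G_{k+1},\qquad\int G_0f\,d\lambda=\lim_n\|P^nf\|_1 .
\]
Each $G_k$ annihilates $\cK$, because $|\int G_k\varphi\,d\lambda|=|\int G_{k+j}P^j\varphi\,d\lambda|\le\|P^j\varphi\|_1$. Put $u_k(t)=\int G_k(t+z)\,d\nu(z)$. Then $u_k*\gamma(t)=\int G_k\,\tau_tg\,d\lambda$ does not depend on $t$. Since $\hat\gamma$ has no zeros, $u_k$ is almost everywhere equal to a constant $c_k$. In other words
\[
\int G_k\cdot(\nu*\psi)\,d\lambda=c_k\int\psi\,d\lambda\qquad\text{for }\psi\in C_c(\R).
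\]
Identity \eqref{zoom} with $n=1$ shows that $c_k=c_{k+1}$. So the measures $(1+G_k)\lambda$ satisfy \eqref{hyp} with $c=1+c_0$. The pair is non-arithmetic by (a), and Proposition \ref{Rigid} shows that $G_0$ is constant. Hence $\lim_n\|P^nf\|_1=0$.
\end{proof}

\begin{lemma}
Condition (b) implies condition (c).
\end{lemma}

\begin{proof}
Fix $b\ge0$ in $C_c^\infty(\R)$ with $b\ge1$ on $I_\beta+[-1,1]$. Partition $\R$ into intervals $Q$ of length $\beta^{-n}$. If $x$ and $X$ both lie in $Q$, then $\beta^n(x-X_n)\in I_\beta+[-1,1]$. So
\[
\nu(Q)\le\beta^{-n}P^nb(x)\qquad\text{for }x\in Q.
\]
Let $g\in C_c^\infty(\R)$ have integral zero. Since $(P^ng)'=\beta^nP^n(g')$, we have
\[
\sup_Q|P^ng|\le\beta^n\int_Q\big(|P^ng|+|P^n(g')|\big)\,d\lambda .
\]
Combining the two estimates,
\[
\int\frac{|P^ng|}{P^nb}\,d\nu\le\sum_Q\beta^{-n}\sup_Q|P^ng|\le\|P^ng\|_1+\|P^n(g')\|_1\to0 .
\]
Take $g=f-b\int f/\int b$, where $f$ runs through a countable subset of $C_c^\infty(\R)$ which determines convergence of measures. We see that every subsequence has a further subsequence along which $M_{n,x}/M_{n,x}(b)\to\lambda/\int b$ for $\nu$-almost every $x$. Restricting to $I_\beta$ and normalising gives (c).
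\end{proof}

A point of $I_\beta$ has two images in $I_\beta$ under $T_0,T_1$ if it lies in $S=[\frac1\beta,\frac1{\beta(\beta-1)}]$, and one image otherwise. Thus, as observed in \cite{Slices},
\begin{equation}\label{switch}
\frac{\cN_{n+1}(x)}{\cN_n(x)}=1+\mu_{n,x}(S),\qquad\text{while}\qquad1+\frac{\lambda(S)}{\lambda(I_\beta)}=\frac2\beta .
\end{equation}

\begin{lemma}
Condition (c) implies condition (a).
\end{lemma}

\begin{proof}
By (c), \eqref{switch} and bounded convergence, $\E\log\cN_n(X)=n\log(2/\beta)+o(n)$. Given $X$, there are at most $\cN_n(X)$ possibilities for $a_1\cdots a_n$. So $H(a_1,\dots,a_n\mid X)\le\E\log\cN_n(X)$, and \eqref{fibre} gives $\dim\nu_\beta\ge1$.
\end{proof}

\begin{lemma}
If $\dim\nu_\beta<1$, then for Lebesgue almost every $x\in I_\beta$ we have $\limsup_n\cN_n(x)^{1/n}<2/\beta$, and $\cO^n(x)$ does not equidistribute.
\end{lemma}

\begin{proof}
By (F3) there is a $k$ with $H(X_k)<k\log\beta$. Let $p(z)$ be the probability that $X_k=z$, and put $\rho(q)=\beta^{k(q-1)}\sum_zp(z)^q$. Then $\rho(1)=1$ and $\rho'(1)=k\log\beta-H(X_k)>0$. Fix $q\in(0,1)$ with $\rho:=\rho(q)<1$. For $f\ge0$ we have $P^kf(x)=\sum_zp(z)\beta^kf(\beta^k(x-z))$. Subadditivity of $t\mapsto t^q$ gives $\int(P^kf)^q\,d\lambda\le\rho\int f^q\,d\lambda$. Iterating from $f=1_{I_\beta}$,
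\[
\int\Big((\beta/2)^{jk}\cN_{jk}(x)\Big)^q\,dx\le\rho^j\lambda(I_\beta).
\]
By the Borel--Cantelli lemma, for almost every $x$ the integrand is eventually at most $\rho^{j/2}$. Since $\cN_n(x)$ is non-decreasing in $n$, the first assertion follows. The second follows from \eqref{switch}.
\end{proof}

\subsection{The Conditional Measures}
Let $m_x$ be the conditional law of the digit sequence given $X=x$, and let $\sigma$ be the left shift. We say that $\beta$ has \emph{property (K)} if, for every $k$ and every word $w\in\{0,1\}^k$,
\[
\int\big|m_x(\sigma^{-n}[w])-2^{-k}\big|\,d\nu_\beta(x)\to0\qquad\text{as }n\to\infty .
\]
This is the mean form of the conclusion of \cite{LPS}, where it is used to construct $K$-partitions.

\begin{theorem}\label{KThm}
Let $\beta\in(1,2)$. If $H_\beta>\log\beta$, or if $\nu_\beta$ is absolutely continuous, then $\beta$ has property (K). If $H_\beta<\log\beta$ then it does not. In particular every transcendental and every rational $\beta\in(1,2)$ has property (K).
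\end{theorem}

Let $\nu_{n,w}$ be the law of $X$ given $a_{n+1}\cdots a_{n+k}=w$, and put $\nu_w=\nu_{0,w}$. By Bayes' formula, the integral in the definition of (K) equals $2^{-k}\|\nu_{n,w}-\nu\|$, where the norm is total variation. If $\nu$ has density $h$, then $\nu_w$ has a density $h_w$ and
\[
\|\nu_{n,w}-\nu\|=\|P^n(h_w-h)\|_1 ,
\]
which tends to zero by Theorem \ref{DimThm}. Two lemmas cover the remaining assertions. The first uses Shmerkin's device \cite{Shm14} of setting aside a sparse set of digits.

\begin{lemma}\label{KLemma}
If $H_\beta>\log\beta$ then $\beta$ has property (K).
\end{lemma}

\begin{proof}
Fix $k$ and put $\iota_n=\cI(a_{n+1},\dots,a_{n+k};X)$. By Pinsker's inequality it is enough to show that $\iota_n\to0$. Since $X=\beta^{-1}(a_1+Y_1)$, the data processing inequality gives $\iota_{n+1}\le\iota_n$.

Choose $L>k$ with $LH_\beta-k\log2>L\log\beta$. Let $A$ be the set of positive integers congruent to one of $1,\dots,k$ modulo $L$. Put $V=\sum_{i\notin A}a_i\beta^{-i}$, and let $V_n$ be the part of this sum with $i\le n$. The law of $V$ is self similar with base $\beta^L$. Since
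\[
H(X_{jL})\le H(V_{jL})+jk\log2,
\]
its Garsia entropy exceeds $\log\beta^L$. By (F3) it has dimension one. As $V-V_n=O(\beta^{-n})$, (F2) gives
\[
H(\lfloor\beta^nV_n\rfloor)=n\log\beta+o(n)\qquad\text{for }n=jL .
\]

Split $(a_1,\dots,a_n)$ into the digits $U$ with index in $A$ and the remaining digits $W$. The pair $(X,U)$ determines $V_n$ to within $O(\beta^{-n})$, and $V_n$ is a function of $W$. Therefore
\begin{align*}
H(W\mid X,U)&\le H(W\mid\lfloor\beta^nV_n\rfloor)+O(1)\\
&=(n-jk)\log2-n\log\beta+o(n).
\end{align*}
On the other hand $\dim\nu_\beta=1$, so $H(U,W\mid X)=n\log(2/\beta)$ by \eqref{fibre}. Subtracting, $H(U\mid X)\ge jk\log2-o(j)$, that is, $\cI(U;X)=o(j)$. The $j$ blocks which make up $U$ are independent, so
\[
\iota_0+\iota_L+\dots+\iota_{(j-1)L}\le\cI(U;X)=o(j).
\]
Since $\iota_n$ is non-increasing, it tends to zero.
\end{proof}

\begin{lemma}
If $\beta$ has property (K) then $H_\beta\ge\log\beta$.
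\end{lemma}

\begin{proof}
Convolution with the law of $\beta^{-n}Z$, for a standard Gaussian $Z$, does not increase total variation. Hence
\[
\|P^n(\nu_w*\gamma-\nu*\gamma)\|_1\le\|\nu_{n,w}-\nu\|\to0 .
\]
Let $w$ run through the prefixes of an expansion of $t\in I_\beta$. Then $\nu_w*\gamma\to\tau_t\gamma$ in $L^1$, and so $\tau_t\gamma-\nu*\gamma\in\cK$. It follows that $\tau_t\gamma-\gamma\in\cK$ for $t\in I_\beta$, and by translation invariance for all $t\in\R$. If $G\in L^\infty$ annihilates $\cK$, then $G*\gamma$ is constant, so $G$ is constant. The Hahn--Banach theorem now gives condition (b) of Theorem \ref{DimThm}. Thus $\dim\nu_\beta=1$, and we conclude by (F3).
\end{proof}

\section{Slicing Fractal Sets}
Let $E\subset\R^d$ be the attractor of maps $y\mapsto(y+v_i)/\beta$, $1\le i\le l$, carrying the self similar measure with equal weights. Its image under $y\mapsto u\cdot y$ is the measure $\nu$ with digits $d_i=u\cdot v_i$. The multiset $\cO^n(x)$ lists the position of the hyperplane $\{u\cdot y=x\}$ relative to each level $n$ piece of $E$ whose convex hull it meets. Theorem \ref{LLT} applies directly. We now show that the equidistribution which it provides spreads to other parameters.

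\begin{defn}
The pair $(\beta,D)$ is \emph{regular} if it is non-arithmetic and $\nu$ has a density which is continuous on $\R$ and positive on the interior of $I$.
\end{defn}

\begin{theorem}\label{GenericThm}
Fix $l$. There is a $G_\delta$ set of parameters $(\beta,d_1,\dots,d_l)$, containing all the regular ones, for which $\cO^n(x)$ equidistributes at every interior point $x$ of $I$.
\end{theorem}

An affine change of the digits, continuous in the parameters, lets us assume that $I=[0,1]$. The smallest digit is then $0$ and the largest is $\beta-1$. Functions on $I$ are extended by zero. The theorem rests on the following lemma, in which a check over finitely many steps controls all later steps.

\begin{lemma}\label{Stable}
Let $\theta_0=(\beta_0,D_0)$ be regular, let $\mathcal F$ be a finite subset of the unit ball of $C[0,1]$ and let $\epsilon>0$. Then $\theta_0$ has an open neighbourhood in which, for all $x\in(0,1)$ and $f\in\mathcal F$, the measure $\mu_{n,x}$ is defined for all $n$ and
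\[
\limsup_{n\to\infty}\Big|\mu_{n,x}(f)-\int f\,d\lambda\Big|\le\epsilon .
\]
\end{lemma}

\begin{proof}
Let $h$ be the density at $\theta_0$. Put
\[
\delta=\frac1{\beta_0+2},\quad J=[\delta,1-\delta],\quad c=\frac{\lambda(J)}2\min_Jh,\quad\eta=\min\Big\{\frac c5,\frac16,\frac\epsilon6\Big\}.
\]
There are an integer $r\geq 1$ and an open neighbourhood of $\theta_0$ in which $\beta\le\beta_0+1$ and
\begin{equation}\label{finite}
\Big|P^jf(y)-h(y)\int f\,d\lambda\Big|\le\eta
\end{equation}
for all $y\in I$, $r\le j<2r$ and $f\in\mathcal F\cup\{1_I,1_J,h\}$. Indeed, we can enclose each such $f$ between two functions in $C_c(\R)$ with almost equal integrals. For these functions, Theorem \ref{LLT} gives uniform convergence at $\theta_0$, and for fixed $j$ their images under $P^j$ vary continuously with the parameter in the uniform norm.

Fix a parameter in this neighbourhood and $x\in(0,1)$. Write $M_n=M_{n,x}$, $W_n=M_n(I)$ and $A_n=M_n(h)$. The functions $P^jf$ in \eqref{finite} vanish outside $I$, so \eqref{semigroup} gives
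\begin{equation}\label{step}
\Big|M_{n+j}(f)-A_n\int f\,d\lambda\Big|\le\eta W_n\qquad(r\le j<2r).
\end{equation}
Taking $f=1_I$ and $f=h$,
\begin{equation}\label{two}
W_{n+j}\le A_n+\eta W_n,\qquad A_{n+j}\ge A_n-\eta W_n .
\end{equation}

We first find a time $n_1$ with $A_{n_1}\ge3\eta W_{n_1}>0$. The maps $T_0$ and $T_{\beta-1}$ multiply the distances to $0$ and to $1$ respectively by $\beta$, and $\beta\delta\le1-\delta$. Iterating one of them carries $x$ into $J$, so $M_{n_0}(J)>0$ for some $n_0$. By \eqref{finite} we have $P^r1_J\ge c$ on $J$, and so
\[
W_{n_0+kr}\ge c^kM_{n_0}(J)>0\qquad\text{for all }k.
\]
In particular no $\cO^n(x)$ is empty. If $A_n<3\eta W_n$ held for every $n=n_0+kr$, then \eqref{two} would give $W_{n_0+kr}\le(4\eta)^kW_{n_0}$. This is impossible as $4\eta<c$, so $n_1$ exists.

Whenever $A_n\ge3\eta W_n$, \eqref{two} gives $A_{n+j}\ge\frac23A_n$ and $W_{n+j}\le\frac43A_n$. Hence
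\[
A_{n+j}\ge\tfrac12W_{n+j}\ge3\eta W_{n+j}\qquad(r\le j<2r).
\]
Every integer at least $r$ is a sum of integers in $[r,2r)$, so $A_n\ge W_n/2$ for all $n\ge n_1+r$. For these $n$ and $f\in\mathcal F$, \eqref{step} shows that $M_{n+r}(f)/A_n$ is within $2\eta$ of $\int f\,d\lambda$, and that $W_{n+r}/A_n$ is within $2\eta$ of $1$. Therefore
\[
\Big|\mu_{n+r,x}(f)-\int f\,d\lambda\Big|\le\frac{4\eta}{1-2\eta}\le\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{GenericThm}]
Let $(f_i)$ be dense in the unit ball of $C[0,1]$. Let $\mathcal U_k$ be the union, over all regular $\theta_0$, of the neighbourhoods given by Lemma \ref{Stable} for $\{f_1,\dots,f_k\}$ and $\epsilon=1/k$. Then $\bigcap_k\mathcal U_k$ is the required set.
\end{proof}

\begin{cor}\label{BernGeneric}
For all $\beta\in(1,\sqrt2)$ outside a meagre set of Hausdorff dimension zero, $\cO^n(x)$ equidistributes at every interior point of $I_\beta$.
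\end{cor}

\begin{proof}
For $\beta\in(1,\sqrt2)$ outside a set of dimension zero, $\nu_{\beta^2}$ has an $L^2$ density \cite[Theorem 1.3]{Shm19}. By (F1) this density is positive almost everywhere on $I_{\beta^2}$. Separating even and odd digits, as in \cite{Solomyak}, writes $\nu_\beta$ as the convolution of $\nu_{\beta^2}$ with a dilated copy of itself. Its density is then continuous, and positive on the interior of $I_\beta$. So these $\beta$ are regular. They are dense, and Theorem \ref{GenericThm} applies.
\end{proof}

\section{Further Comments, Examples and Questions}
We now verify Example \ref{Menger}. Here $\beta=3$, and the $v_i$ are the twenty vectors in $\{0,1,2\}^3$ with at most one coordinate equal to $1$. The sponge contains the edges of the unit cube, so the support of $\nu$ is the whole interval $I$.

The pair is non-arithmetic unless $u$ is proportional to a rational vector. Indeed, suppose that $\prod_i|\Phi(3^i\xi)|>0$ with $\xi\ne0$. Then $|\Phi(3^i\xi)|\to1$. The digits include $0,u_1,u_2,u_3$, so $\|3^i\xi u_j\|\to0$ for each $j$. Since $\|3t\|=3\|t\|$ when $\|t\|<1/6$, these distances are eventually zero, and each $\xi u_j$ is rational.

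We use the projection theorem in the form \cite[Theorem 9.7]{Mattila}: a compactly supported measure of finite $1$-energy projects to a measure with an $L^2$ density on almost every line. For almost every $u$, the measure $\nu$ is therefore absolutely continuous. Its density $h$ is positive almost everywhere on $I$ by (F1). Theorem \ref{LLT} shows that for almost every $x\in I$, the number of cubes met by the plane is asymptotic to $\lambda(I)h(x)(20/3)^n$. This proves (i).

For (ii), let $\mathcal U$ be a small open ball about $(2,3,6)$. We show that both properties are residual in $\mathcal U$.

\emph{Equidistribution.} Let $\nu'$ be the measure with base $9$ and the same digits. Then $\nu$ is the convolution of $\nu'$ with a dilated copy of itself. The measure $\nu'$ is a projection of a self similar measure with disjoint pieces and dimension $\log20/\log9>1$. So it has an $L^2$ density for almost every $u$. Its support is the interval $[0,(u_1+u_2+u_3)/4]$, provided that consecutive digits differ by at most $(u_1+u_2+u_3)/4$. At $u=(2,3,6)$ the digits lie in $[0,22]$ and include $0,2,4,\dots,22$. Since $2<11/4$, the condition holds throughout $\mathcal U$ if $\mathcal U$ is small. As in Corollary \ref{BernGeneric}, almost every $u\in\mathcal U$ is regular. By Theorem \ref{GenericThm}, equidistribution at all interior points holds on a residual subset of $\mathcal U$.

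\emph{Singularity.} We follow the argument of Simon and V\'ag\'o \cite{SV} for the Sierpi\'nski carpet. If $u$ is rational, rescale it to have integer entries. Then $20\,\Phi(3^{-j})$ is a sum of twenty $3^j$-th roots of unity. It is non-zero, since the $3^j$-th cyclotomic polynomial takes the value $3$ at $1$, and $3$ does not divide $20$. Hence
\[
\hat\nu(3^n)=\prod_{j\ge1}\Phi(3^{-j})\ne0\qquad\text{for all }n\ge0,
\]
and $\nu$ is singular by the Riemann--Lebesgue lemma and (F1). Next, $\nu$ is singular if and only if for each $k$ there is an open set $O$ with $\lambda(O)<2^{-k}$ and $\nu(O)>1-2^{-k}$. For fixed $k$ this is an open condition on the parameters. So the singular $u$ form a dense $G_\delta$ set.

Both properties depend only on the direction of $u$, and Baire's theorem completes the proof of (ii).

\medskip
The same reasoning shows that the remaining case of Kempton's second conjecture has strong consequences. The singular $\beta$ form a $G_\delta$ set. If equidistribution implied absolute continuity, this set could not be dense in any subinterval of $(1,\sqrt2)$, by Corollary \ref{BernGeneric}. So $\nu_\beta$ would be absolutely continuous on an open dense subset of $(1,\sqrt2)$. We know of no interval on which this has been proved.

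\medskip
\noindent{\bf Question 1:} Is there a $\beta\in(1,2)$ for which $\nu_\beta$ is singular and has dimension one? If not, then Corollary \ref{Conj} and Theorem \ref{DimThm} prove Kempton's second conjecture in full.

\medskip
\noindent{\bf Question 2:} For transcendental $\beta$, can the convergence in Theorems \ref{DimThm} and \ref{KThm} be improved to convergence almost everywhere? Does property (K) hold when $H_\beta=\log\beta$?

\medskip
\noindent{\bf Question 3:} Is there a version of Theorem \ref{LLT} for unequal contraction ratios? Our proof uses the fact that all pieces of level $n$ are translates of one another.

\end{document}
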